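# The representation type of level one KLR algebras of affine type C: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification of the algebras $R^{\Lambda_k}(\beta)$ of type $C_\ell^{(1)}$ by representation type. The published classification is false for one family of blocks of defect two: these are tame, not wild, unless the characteristic is 2. We prove this, together with every other case of the published statement.

## 1. Introduction

Let $\mathbb F$ be an algebraically closed field, $\ell\ge2$, and $k\in I=\{0,\dots,\ell\}$. Let $R^{\Lambda_k}(\beta)$ be the cyclotomic KLR algebra of type $C_\ell^{(1)}$. Its *defect* is $d=(\Lambda_k,\beta)-\frac12(\beta,\beta)$, where short roots have square length 2. Throughout, "tame" excludes finite type.

**Previous results.** Ariki and Park [AP, Theorem 5.5] for $k=0$, and Chung and Hudak [CH] for all $k$, state the following. A nonzero $R^{\Lambda_k}(\beta)$ is simple if $d=0$, of finite type if $d=1$, tame if $d=\ell=2$, and wild otherwise. The paper [CH] takes the case $k=0$ from [AP]. The classification in higher levels [AHSW] takes level one as known. I know of no other proof.

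That statement cannot be proved as it stands, because it has a counterexample. Let $W$ be the Weyl group. Call $(k,\beta)$ *exceptional* if $\ell\ge4$ and, possibly after applying the diagram symmetry $i\mapsto\ell-i$,
$$k=0\quad\text{and}\quad \Lambda_0-\beta\in W(\Lambda_0-2\alpha_0-3\alpha_1-2\alpha_2-\alpha_3).$$
These blocks have defect 2. In the notation of [CH] they are given by $k\in\{0,\ell\}$, $i=4$, $m=2$.

**Theorem.** *A nonzero algebra $R^{\Lambda_k}(\beta)$ of defect $d$ is*

1. *simple if $d=0$;*
2. *of finite type, and not semisimple, if $d=1$;*
3. *tame if $d=\ell=2$, or if $(k,\beta)$ is exceptional and $\operatorname{char}\mathbb F\ne2$;*
4. *wild otherwise.*

**What is new.** The first contribution is the proof. The proof in [AP] and [CH] uses the Fock space, a graded dimension formula in terms of tableaux, crystals, constructions of simple modules, and a classification of tame cellular algebras. We use none of these, and no result of [AP] or [CH]. We describe each weight by an integer vector and its defect, and build idempotent subalgebras by adjoining one generator at a time. All the wild cases then follow from a table with seven rows.

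The second contribution is the exceptional clause, which corrects [AP, Theorems 4.2 and 5.5] and the main theorem of [CH]. I have not found this correction in the literature. It has an independent check, which the proof does not use. The Morita equivalence of Bowman, Muth, Speyer and Sutton [BMSS] takes $R^{\Lambda_0}(2\alpha_0+3\alpha_1+2\alpha_2+\alpha_3)$ to the type $A$ algebra $R^{2\Lambda_2}(\alpha_1+2\alpha_2+\alpha_3)$. That algebra is tame exactly when $\operatorname{char}\mathbb F\neq2$, by case (t15) of the main theorem of [AHSW].

**Borrowed ideas.** Reducing by $W$, propagating wildness by induction functors, and computing subalgebras from the Kang–Kashiwara decomposition are ideas of Ariki and Park [AP, AP2], building on Erdmann and Nakano [EN]. Proposition 7 is modelled on the zigzag algebras of Huerfano and Khovanov [HK]. The algebra $C$ in Lemma 1 is Drozd's [Dr].

## 2. Definitions and general results

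### KLR algebras

Put $d_0=d_\ell=2$. For $0<i<\ell$ put $d_i=1$ and call $i$ *short*. Thus $(\alpha_i,\alpha_i)=2d_i$.

The algebra $R^{\Lambda_k}(\beta)$ is generated by orthogonal idempotents $e(\nu)$ with sum 1, one for each word $\nu$ of content $\beta$, together with *dots* $x_r$ and *crossings* $\psi_r$. Dots commute with each other and with the $e(\nu)$. Generators on disjoint positions commute. The other relations are
$$\psi_re(\nu)=e(s_r\nu)\psi_r,\qquad \psi_r^2e(\nu)=Q_{\nu_r\nu_{r+1}}(x_r,x_{r+1})e(\nu),\qquad x_1^{\delta_{\nu_1,k}}e(\nu)=0,$$
$$(\psi_rx_{r+1}-x_r\psi_r)e(\nu)=(x_{r+1}\psi_r-\psi_rx_r)e(\nu)=\delta_{\nu_r,\nu_{r+1}}e(\nu),$$
and the braid relation
$$(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\nu)=\delta_{\nu_r,\nu_{r+2}}\frac{Q_{\nu_r\nu_{r+1}}(x_r,x_{r+1})-Q_{\nu_r\nu_{r+1}}(x_{r+2},x_{r+1})}{x_r-x_{r+2}}e(\nu).$$
Here $Q_{ii}=0$, $Q_{ji}(u,v)=Q_{ij}(v,u)$, $Q_{ij}=1$ for $|i-j|>1$, and
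$$Q_{01}=u-v^2,\qquad Q_{\ell-1,\ell}=u^2-v,\qquad Q_{i,i+1}=u-v\ \text{ otherwise}.$$
Every other permitted choice of the $Q_{ij}$ gives an isomorphic algebra (see [AHSW, §2.3]). In particular, $i\mapsto\ell-i$ induces isomorphisms between these algebras. A dot on the letter $i$ has degree $2d_i$, and a crossing of $i$ and $j$ has degree $-(\alpha_i,\alpha_j)$.

Let $\mathsf Q$ be the root lattice. For $\mu\in\Lambda_k+\mathsf Q$ put $A_\mu=R^{\Lambda_k}(\Lambda_k-\mu)$, read as zero if $\Lambda_k-\mu\notin\mathsf Q^+$. Put $n_i(\mu)=\langle\alpha_i^\vee,\mu\rangle$. A *weight* always means a weight of $V=V(\Lambda_k)$.

Let $e_i$ be the sum of the $e(\nu)$ with last letter $i$. Appending the letter $i$ gives an algebra homomorphism $A_\mu\to e_iA_{\mu-\alpha_i}e_i$. We write $x$ and $\psi$ for the last dot and the last crossing. The following facts hold in every symmetrizable type.

**(K1)** $A_\mu$ is finite-dimensional and has $\dim V_\mu$ simple modules [KK]. It is a symmetric algebra [SVV].

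**(K2)** For $w\in W$, the algebras $A_\mu$ and $A_{w\mu}$ are derived equivalent [CR, KK]. Being symmetric, they have the same representation type [Ri, Kr].

**(K3)** If $n=n_i(\mu)\ge0$, then as $A_\mu$-bimodules
$$e_iA_{\mu-\alpha_i}e_i\cong\big(A_\mu e_i\otimes_{A_{\mu+\alpha_i}}e_iA_\mu\big)\oplus\bigoplus_{r=0}^{n-1}A_\mu x^r .$$

**(K4)** If $i\ne j$, then
$$e_iA_\mu e_j\cong A_{\mu+\alpha_i}e_j\otimes_{A_{\mu+\alpha_i+\alpha_j}}e_iA_{\mu+\alpha_j}.$$

In (K3) and (K4) the tensor $a\otimes b$ corresponds to $a\psi b$. See [KK, Theorems 5.1 and 5.2] and [Ka, §3].

### Representation type

The *corner* of an idempotent $f\in A$ is the algebra $fAf$. If $AfA=A$, it is Morita equivalent to $A$. We use three standard facts; a general reference is [Er].

**(R1)** If a corner or a quotient of $A$ is wild, or of infinite type, then so is $A$. If a wild subalgebra $B$ is a direct summand of $A$ as a $B$-bimodule, then $A$ is wild [EN, Proposition 2.3].

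**(R2)** An algebra with radical square zero has the representation type of its separated quiver. In particular, $N_r=\mathbb F[X_1,\dots,X_r]/(X_1,\dots,X_r)^2$ has infinite type for $r=2$ and is wild for $r=3$.

**(R3)** Special biserial algebras are not wild [WW]. These are the bound quiver algebras in which at most two arrows start and at most two end at each vertex, and each arrow has a nonzero product with at most one arrow on each side.

Let $P$ be the path algebra of the quiver $1\rightleftarrows2$, and let $u\in P$ be the sum of the two arrows. Polynomial variables are always central.

**Lemma 1.** *The algebras $C=\mathbb F[u,x]/(x^2,u^3,xu^2)$ and $D=P[x]/(x^2,u^3,xu^2)$ are wild.*

*Proof.* Consider the grid $\mathbb Z^2$ with horizontal arrows $u$, vertical arrows $x$, and relations $xu=ux$ and $x^2=u^3=xu^2=0$. It is a Galois covering of $C$ with group $\mathbb Z^2$, and of $D$ with group $2\mathbb Z\times\mathbb Z$. It has the following full convex subcategory, whose only relation is that the square commutes:
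$$\begin{array}{ccccccccc}
2\\
\uparrow\\
4&\to&6&\to&4\\
&&\uparrow&&\uparrow\\
&&4&\to&6&\to&4\\
&&&&&&\uparrow\\
&&&&&&2&\to&1
\end{array}$$
At the displayed dimension vector the Tits form equals $145-162+16=-1$. A triangular algebra whose Tits form is negative at a dimension vector is wild [Pe]. An algebra with a wild Galois covering is wild [DS, Proposition 2]. ∎

## 3. Weights

For $\mu\in\Lambda_k+\mathsf Q$ define $t=t(\mu)\in\mathbb Z^\ell$ by $t_a=n_a+\dots+n_\ell$. Thus $t(\Lambda_k)=(1^k,0^{\ell-k})$. Since $n_0+\dots+n_\ell=1$, the Cartan matrix gives the following rules.

| $i$ | $n_i$ | subtracting $\alpha_i$ | reflection $r_i$ |
|---|---|---|---|
| $0$ | $1-t_1$ | $t_1\mapsto t_1+2$ | $t_1\mapsto2-t_1$ |
| short | $t_i-t_{i+1}$ | $(t_i,t_{i+1})\mapsto(t_i-1,t_{i+1}+1)$ | $t_i\leftrightarrow t_{i+1}$ |
| $\ell$ | $t_\ell$ | $t_\ell\mapsto t_\ell-2$ | $t_\ell\mapsto-t_\ell$ |

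The defect $d(\mu)=\frac12\big((\Lambda_k,\Lambda_k)-(\mu,\mu)\big)$ is $W$-invariant, and
$$d(\mu-\alpha_i)=d(\mu)+d_i(n_i(\mu)-1),\qquad d(\mu+\alpha_i)=d(\mu)-d_i(n_i(\mu)+1).\tag{1}$$
Let $o(\mu)$ be the number of odd entries of $t(\mu)$. Define the *type* $(p,q)$ of $\mu$ by
$$d(\mu)=p+q,\qquad o(\mu)=k+2(p-q).$$
Call $(p,q)$ *admissible* if $p,q\in\mathbb Z_{\ge0}$ and $0\le k+2(p-q)\le\ell$.

**Lemma 2.** *The elements of $\Lambda_k+\mathsf Q$ of a given type form one $W$-orbit. Every vector with the right number of odd entries occurs as $t(\mu)$ in that orbit. The type of a weight is admissible.*

*Proof.* By the table, $W$ acts on $t$ as the group generated by signed permutations and translations by $2\mathbb Z^\ell$. Its orbits on $\mathbb Z^\ell$ are classified by $o$. The vector $t(\mu)$ determines $\mu$ modulo the null root $\delta$, and $d(\mu-\delta)=d(\mu)+2$. This proves the first two claims.

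Write $\mu=\Lambda_k-\sum b_i\alpha_i$. Then $d(\mu)=2b_0+\frac12(k-\sum t_a^2)$, because both sides vanish at $\Lambda_k$ and satisfy (1). We may take $\mu$ dominant, which means $t=(1^o,0^{\ell-o})$. Summing the entries of $t$ gives $o=k+2b_0-2b_\ell$, and so $d=b_0+b_\ell$. Hence $(p,q)=(b_0,b_\ell)$, and these are nonnegative for a weight. ∎

In particular, $A_\mu=0$ if $d(\mu)<0$. A weight $\lambda$ of defect 0 lies in $W\Lambda_k$. By (K2), $A_\lambda$ is then derived equivalent to $\mathbb F$, so it is a matrix algebra. This proves part 1 of the Theorem.

The proof also shows that the diagram symmetry exchanges $k$ with $\ell-k$ and $p$ with $q$. The elements $\Lambda_k+\xi_{k,\pm i}-m\delta$ of [CH] have types $(m,m-i/2)$ and $(m-i/2,m)$.

By (K2), it makes sense to call a type wild.

**Lemma 3.** *Let $(p,q)$ be wild. Then each of $(p+1,q)$ and $(p,q+1)$ is wild if it is admissible. If $(\ell,k)=(2,1)$, then $(p+1,q+1)$ is wild.*

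*Proof.* In the three cases, Lemma 2 lets us choose $\mu$ of type $(p,q)$ with $(t_1,t_2)=(2,0)$, $(3,1)$, $(3,0)$ respectively. Then $\mu-\alpha_1$ has the required type. Since $n_1(\mu)>0$, (K3) makes $A_\mu$ a bimodule summand of a corner of $A_{\mu-\alpha_1}$. Apply (R1). ∎

If $(\ell,k)=(2,1)$, the admissible types are the pairs $(p,p)$. Otherwise:

> $(\ast)$ For every admissible $(p,q)\ne(0,0)$, one of $(p-1,q)$ and $(p,q-1)$ is admissible.

Indeed, if $p\ne q$, decrease the larger entry. If $p=q$, use that one of $k\pm2$ lies in $I$.

The moves of Lemma 3 therefore reach every admissible type from $(0,0)$. They take nonzero algebras to nonzero algebras, so every admissible type is the type of a weight.

## 4. Building corners

Let $f\in A_\mu$ be a homogeneous idempotent with corner $B$. Write $f\cdot w$ for the idempotent obtained by appending the word $w$.

**Lemma 4 (step).** *Suppose that $n=n_i(\mu)\ge1$ and $d(\mu)<d_i(n+1)$. Then the corner of $f\cdot i$ is $B[x]/(g)$, where $g$ is homogeneous, and monic of degree $n$ in $x$. In particular, the corner is $B$ if $n=1$.*

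*Proof.* By (1), $A_{\mu+\alpha_i}=0$. So (K3) says that the corner is free over $B$ on $1,x,\dots,x^{n-1}$. The dot $x$ commutes with $B$. ∎

**Lemma 5 (fork).** *Suppose that $i$ and $j=i+1$ are short, $n_i(\mu)=n_j(\mu)=1$, and $d(\mu)\le1$. By Lemma 4, the last dots on $f\cdot i$ and $f\cdot j$ are given by central elements $c_1,c_2\in B$ of degree 2. The corner of $f\cdot ij+f\cdot ji$ is*
$$(B\otimes P)\big/\big(u^3-(c_1-c_2)u\big),\qquad \deg u=1.$$

*Proof.* Put $\varepsilon_1=f\cdot ij$, $\varepsilon_2=f\cdot ji$ and $u=\psi(\varepsilon_1+\varepsilon_2)$. The quadratic relation gives
$$u^2\varepsilon_1=(c_1-x)\varepsilon_1,\qquad u^2\varepsilon_2=(x-c_2)\varepsilon_2 .$$
Sliding the dot through the crossing gives $ux\varepsilon_1=c_2u\varepsilon_1$ and $ux\varepsilon_2=c_1u\varepsilon_2$. Hence $u^3=(c_1-c_2)u$.

The second letter of each word is a step with $n=2$. So the corner of $\varepsilon_s$ is free over $B$ on $\varepsilon_s$ and $u^2\varepsilon_s$. Lemma 4 also gives $e_iA_{\mu-\alpha_i}e_i=A_\mu=e_jA_{\mu-\alpha_j}e_j$. By (K4), each off-diagonal part is therefore $fA_\mu\otimes_{A_\mu}A_\mu f=B$, with generator $u\varepsilon_s$.

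Thus the six elements $u^r\varepsilon_s$, for $0\le r\le2$ and $s=1,2$, form a $B$-basis of the corner. They also form a $B$-basis of the displayed algebra. ∎

We always start at a weight $\lambda$ of defect 0, with a homogeneous primitive idempotent $f$ of the matrix algebra $A_\lambda$. Its corner is $\mathbb F$. In the next lemma and in Section 5, write $[w]=f\cdot w$, number dots and crossings by their positions in $w$, and put $y=x_1$.

Note that $[w]=0$ if an initial segment of $w$ leads to negative defect. Also, two neighbouring letters that differ by more than 1 can be exchanged together with their dots, because their crossing squares to 1.

**Lemma 6 (dots).** *Let $a,b$ be short, with $|a-b|=1$, $n_a(\lambda)=2$ and $n_b(\lambda)=0$. Then:*

1. *$x_2=y$ on $[ab]$;*
2. *$x_2=-y$ on $[aa]$, and $x_3=-y$ on $[aba]$;*
3. *if $b=\ell-1$ and $n_\ell(\lambda)=0$, then $x_4=-y$ on $[ab\ell b]$.*

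*The assertion about $[aa]$ needs only $n_a(\lambda)=2$.*

*Proof.* 1. By (1), $[b]=0$. So $0=\psi_1^2[ab]=\pm(x_1-x_2)[ab]$.

2. In each $A_\mu$, the element $z=\sum_\nu\sum_{r:\nu_r=a}x_re(\nu)$ is central and nilpotent. It therefore vanishes in the matrix algebras $A_\lambda$ and $A_{r_a\lambda}=A_{\lambda-2\alpha_a}$.

   The first vanishing shows that $z$ acts on $[w]$ as the sum of the dots on the letters $a$ of $w$. The second then gives $(x_1+x_2)[aa]=0$, and hence $z[aab]=0$.

   Since $[b]=0$, the braid relation reads $[aba]=\pm\psi_2\psi_1[aab]\psi_2$. Hence $0=z[aba]=(x_1+x_3)[aba]$.

3. Both $a\ell$ and $abb$ lead to defect $-1$. So $\psi_2$ and $\psi_3$ kill $[ab\ell b]$, and the braid relation reads $(x_2+x_4)[ab\ell b]=0$. Now use part 1. ∎

## 5. Seven corners

Each row of the table starts at the weight of defect 0 with the given vector $t$. The symbol $*$ stands for further entries, chosen so that the starting vector has exactly $k$ odd entries. This is possible whenever the type is admissible and the stated conditions hold.

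Subscripts are defects. An arrow labelled $i$ is a step, and an arrow labelled $\{i,i+1\}$ is a fork. We put $a=\ell-2$ and $b=\ell-1$.

| Row | Type | Conditions | Path |
|---|---|---|---|
| 1 | $(3,0)$ | | $(2,0,2,0,2,0,*)_0\xrightarrow{1}\ \xrightarrow{3}\ \xrightarrow{5}(1,1,1,1,1,1,*)_3$ |
| 2 | $(2,1)$ | $\ell=2,\ k=0$ | $(2,0)_0\xrightarrow1(1,1)_1\xrightarrow2(1,-1)_1\xrightarrow1(0,0)_2\xrightarrow0(2,0)_2\xrightarrow1(1,1)_3$ |
| 3 | $(2,2)$ | $\ell=2,\ k=1$ | $(3,0)_0\xrightarrow1(2,1)_2\xrightarrow2(2,-1)_2\xrightarrow1(1,0)_4$ |
| 4 | $(2,0)$ | $k\ge1$ | $(2,1,0,2,0,*)_0\xrightarrow{\{1,2\}}(1,1,1,2,0,*)_1\xrightarrow4(1,1,1,1,1,*)_2$ |
| 5 | $(1,1)$ | $1\le k\le\ell-2$ | $(*,2,1,0)_0\xrightarrow{\{a,b\}}(*,1,1,1)_1\xrightarrow\ell(*,1,1,-1)_1\xrightarrow b(*,1,0,0)_2$ |
| 6 | $(1,1)$ | $k=0,\ \ell\ge3$ | $(*,2,0,0)_0\xrightarrow a(*,1,1,0)_1\xrightarrow b(*,1,0,1)_1\xrightarrow\ell(*,1,0,-1)_1\xrightarrow{\{a,b\}}(*,0,0,0)_2$ |
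| 7 | $(2,0)$ | $k=0$ | $(2,2,0,0,*)_0\xrightarrow2(2,1,1,0,*)_1\xrightarrow3(2,1,0,1,*)_1\xrightarrow{\{1,2\}}(1,1,1,1,*)_2$ |

Every step starts at defect at most 2. The forks, and the steps with $d_i=n=1$, start at defect at most 1. So Lemmas 4 and 5 apply throughout.

**Rows 1 and 2.** There are three short steps with $n=2$, and all other steps have $n=1$. The corner has graded dimension $(1+T^2)^3$, so it maps onto $N_3$. It is wild.

**Row 3.** The steps have $n=3,1,3$. The corner is $\mathbb F[y,x]$ modulo two cubic forms, so it maps onto $C$. It is wild.

**Rows 4 and 5.** The fork gives $Z=P/(u^3)$. The final corner is $Z[x]/(x^2+z_2x+z_4)$, where $z_r\in Z$ has degree $r$. Here $z_4=0$ and $z_2\in(u^2)$, so the quotient by $xu^2$ is $D$. The corner is wild.

**Rows 6 and 7.** Before the fork the corner is $\mathbb F[y]/(y^2)$. After the fork it is
$$T_c=P[y]/(y^2,\ u^3-cyu),\qquad\text{where } c_1-c_2=cy .$$
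Lemma 6 determines the scalar $c$.

- In row 6, the last dot on $[ab\ell a]$ is $-y$, by exchanging the last two letters and using part 2. The last dot on $[ab\ell b]$ is $-y$ by part 3. So $c=0$.
- In row 7, the last dot on $[231]$ is $y$, by exchanging the last two letters and using part 1 for $[21]$. The last dot on $[232]$ is $-y$ by part 2. So $c=2$.

The algebra $T_0$ maps onto $D$. Hence row 6 is wild, and row 7 is wild in characteristic 2.

## 6. The cases that are not wild

**Proposition 7.** *Let $\mu$ be a weight. If $d(\mu)=1$, then $A_\mu$ has finite type and is not semisimple. If $d(\mu)=2$ and $(\ell,k)=(2,1)$, then $A_\mu$ is tame.*

*Proof.* Take $\mu$ dominant, and let $J$ be the set of $i$ for which $\mu+\alpha_i$ is a weight. In the first case, (1) forces each $i\in J$ to be short with $n_i(\mu)=0$. In the second case, $t(\mu)=(1,0)$ and $J=\{0,1,2\}$. In both cases $d(\mu+\alpha_i)=0$ for all $i\in J$.

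For $i\in J$, choose a homogeneous primitive idempotent $g_i$ of the matrix algebra $A_{\mu+\alpha_i}$, and put $f_i=g_i\cdot i$. The ideal generated by $f_i$ contains $e_i$. So $A_\mu$ is Morita equivalent to the corner $B$ of $\sum_{i\in J} f_i$. By Lemma 4,
$$f_iBf_i=\mathbb F[x]/(x^{m_i}),\qquad m_i=n_i(\mu)+2 .$$
Thus $m_i=2$, except that $m_1=3$ in the second case. In particular, $B$ is not semisimple.

For distinct $i,j\in J$, the element $\eta=\mu+\alpha_i+\alpha_j$ has defect $-d(\mu)-(\alpha_i,\alpha_j)$.

- If $|i-j|>1$, this is negative, and $f_iBf_j=0$ by (K4).
- If $|i-j|=1$, it is zero. Then $n_i(\eta)=n_j(\eta)=1$ by (1), and $\eta=r_j(\mu+\alpha_i)$ is a weight. By Lemma 4, both $e_jA_{\mu+\alpha_i}e_j$ and $e_iA_{\mu+\alpha_j}e_i$ equal the matrix algebra $A_\eta$. So $g_iA_{\mu+\alpha_i}e_j$ and $e_iA_{\mu+\alpha_j}g_j$ are its simple right and left modules. By (K4), $f_iBf_j$ is one-dimensional, say with basis $a_{ij}$.

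These dimensions show that $B$ is basic. The nilpotent element $x$ kills each $a_{ij}$ on both sides. Hence $a_{ij}a_{ji}\in\mathbb Fx^{m_i-1}f_i$, and all other products of two of the $a_{ij}$ vanish. So the ideal $S=\bigoplus_i\mathbb Fx^{m_i-1}f_i$ satisfies
$$\operatorname{rad}^2B\subseteq S\subseteq\operatorname{soc}B.$$

Since $B$ is self-injective, its socle kills every indecomposable nonprojective module. So $B$ has the same representation type as $B/S$, which has radical square zero.

The quiver of $B/S$ has arrows $i\rightleftarrows i+1$ for neighbours in $J$, and a loop at 1 in the second case. Its separated quiver is a union of diagrams of type $A$ in the first case, and has type $\widetilde D_5$ in the second. Apply (R2). ∎

**Proposition 8.** *For $\ell=2$, the algebra $A=R^{\Lambda_0}(\delta)$ is tame.*

*Proof.* Here we number positions from the start of the whole word. By (1), a word $\nu$ with $e(\nu)\ne0$ begins with $01$. So $1=e+e(0112)$, where $e=e(0121)$.

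Put $y=x_2$. By Lemma 4, the corners of $e(01)$ and $e(012)$ are both $\mathbb F[y]/(y^2)$, and $eAe$ has basis $e,\ ye,\ x_4e,\ yx_4e$. The algebra $eAe$ maps onto $N_2$, so $A$ has infinite type.

Let $M=R^{\Lambda_0}(\alpha_0+2\alpha_1)$, whose identity is $e(011)$. Part 2 of Lemma 6, with $\lambda=\Lambda_0-\alpha_0$, gives $x_3=-y$ in $M$. So $M$ is generated by $y$ and $\psi_2$, with
$$y^2=\psi_2^2=0,\qquad y\psi_2+\psi_2y=-1 .$$
Thus $M$ is the algebra of $2\times2$ matrices, and $g=-\psi_2y$ is a primitive idempotent. We have $Mg=\langle g,yg\rangle$ and $gM=\langle\psi_2,\psi_2y\rangle$.

Regard $g$ as an element of $A$ by appending 2. Then $A$ is Morita equivalent to the corner of $e+g$. By (K4), $e(0112)Ae=M\psi_3e$ and $eAe(0112)=e\psi_3M$. Put $\sigma=\psi_3g$ and $\tau=\psi_2\psi_3e$. Using Lemma 4 for the last equality, we get
$$eAg=\langle\sigma,y\sigma\rangle,\qquad gAe=\langle\tau,\tau y\rangle,\qquad gAg=\langle g,x_4g\rangle .$$
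The braid relation, together with $\psi_2e=0$ and $\psi_3^2g=-x_4g$, gives
$$\sigma\tau=(y+x_4)e,\qquad \tau\sigma=0,\qquad \tau y\sigma=x_4g .$$
So the corner is generated by $e$, $g$, the arrows $\sigma,\tau$ and the loop $\gamma=ye$. These satisfy $\tau\sigma=\gamma^2=0$ and $\gamma\sigma\tau=\sigma\tau\gamma$. The corner is therefore a quotient of a special biserial algebra, and it is not wild. ∎

**Proposition 9.** *Let $\ell\ge4$ and $\beta=2\alpha_0+3\alpha_1+2\alpha_2+\alpha_3$. Then $R^{\Lambda_0}(\beta)$ is Morita equivalent to $T_2$. It is tame if $\operatorname{char}\mathbb F\ne2$.*

*Proof.* The element $\mu=\Lambda_0-\beta$ has $t=(1,1,1,1,0,\dots,0)$ and defect 2. By row 7, $T_2$ is a corner of $A_\mu$. It has two simple modules. By (K1), the Morita equivalence follows once we show that $\dim V_\mu\le2$.

Let $F_i$ be the lowering Chevalley generators, so that $V_\mu=\sum_{i=0}^3F_iV_{\mu+\alpha_i}$.

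- The element $\mu+\alpha_0$ has type $(1,-1)$, so it is not a weight.
- For $i=1,2,3$, the element $\mu+\alpha_i$ has type $(1,0)$. It is conjugate to $\Lambda_0-\alpha_0-\alpha_1$, so it has multiplicity one.
- The element $\mu+\alpha_1+\alpha_3$ has type $(0,0)$ and $n_1=n_3=2$. If $v_0$ is a nonzero vector of this weight, then $F_1v_0$ and $F_3v_0$ are nonzero. So $F_1V_{\mu+\alpha_1}$ and $F_3V_{\mu+\alpha_3}$ are both spanned by $F_1F_3v_0=F_3F_1v_0$.

Hence $\dim V_\mu\le2$.

Now let $\operatorname{char}\mathbb F\ne2$. Replacing the generator $y$ by $v=u^2-2y$ gives
$$T_2=P[v]/(uv,\ v^2+u^4).$$
Its quiver is $1\rightleftarrows2$ with a loop at each vertex, and every product of a loop with a non-loop arrow is zero. So $T_2$ is special biserial. The corner at either vertex maps onto $N_2$, so $T_2$ has infinite type. ∎

## 7. Proof of the Theorem

Defect 0 was settled after Lemma 2, and defect 1 in Proposition 7.

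**Defect 2.** By the diagram symmetry, we may assume that the type is $(2,0)$, or that it is $(1,1)$ with $k\le\ell/2$.

- Type $(2,0)$ requires $\ell\ge k+4$. For $k\ge1$ it is wild by row 4. For $k=0$ it is the exceptional case, which is wild in characteristic 2 by row 7 and tame otherwise by Proposition 9.
- Type $(1,1)$ with $\ell=2$ is tame by Propositions 7 and 8.
- Type $(1,1)$ with $\ell\ge3$ has $k\le\ell-2$, so it is wild by rows 5 and 6.

**Defect at least 3.** If $(\ell,k)=(2,1)$, the types are $(p,p)$ with $p\ge2$. They are wild by row 3 and Lemma 3.

Otherwise, by $(\ast)$ and Lemma 3, it suffices to treat defect 3. By symmetry, the type is $(3,0)$ or $(2,1)$.

- Type $(3,0)$ is wild by row 1.
- If $\ell\ge3$, type $(2,1)$ is wild by Lemma 3, because $(1,1)$ is wild.
- If $\ell=2$, type $(2,1)$ is admissible only for $k=0$, and it is wild by row 2. ∎
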